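\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Cs}{C$^*$-algebra}
\newcommand{\sh}{$^*$-homomorphism}

\begin{document}

\title{Rounding of moments, and a short proof of the
Elliott--R\o rdam embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Elliott and R\o rdam proved that the GICAR-algebra, certain
simple infinite-dimensional AF-algebras, and the Jiang-Su algebra embed
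unitally in every unital \Cs{} of real rank zero without
finite-dimensional representations. We derive all three statements from
one short induction, in which a positive function is scaled up until its
next moment can be rounded to an integer without loss of positivity. The
same correction proves their perturbation theorem for Hausdorff moment
sequences.
\end{abstract}

\section{Introduction}

\noindent Let $A$ be a unital \Cs{} of real rank zero with no non-zero
finite-dimensional representation. This note concerns two related
questions.

\begin{question} \label{q1}
Which \Cs s embed unitally in $A$, whatever $A$ may be?
\end{question}

\begin{question} \label{q2}
Can all the moments of a probability measure on $[0,1]$ be moved into a
given dense set containing $1$ by a small change of the measure?
\end{question}

\noindent Elliott and R\o rdam \cite{ER} named the algebras in
Question~\ref{q1} \emph{initial objects}. They showed that the
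GICAR-algebra is one, as are some simple infinite-dimensional AF-algebras
and the Jiang-Su algebra $\cZ$. On the way they answered
Question~\ref{q2} affirmatively. The assumption of real rank zero cannot
be dropped; see Robert and R\o rdam \cite[Section~7]{RR}.

The proof in \cite{ER} starts from a divisibility theorem of Perera and
R\o rdam \cite{PR}. By passing repeatedly to relative commutants it embeds
$P=\bigotimes_{n=1}^\infty(M_2\oplus M_3)$ in $A$, and it represents
$K_0(P)$ as a dense group of functions on the Cantor set. A family of
moment sequences indexed by the Cantor set is then built term by term.
Each step uses the relative interiors of the truncated moment bodies, a
continuous selection, and a uniform approximation. The simple examples
need a separate argument about the order units of $K_0(P)$.

The closest later work known to us is that of Handelman
\cite[Sections~7 and~8]{Han}. He obtains further initial objects among the
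dimension groups that generalise Pascal's triangle, by solving linear
systems in target groups that have dense image in their spaces of affine
functions. We have seen only part of those two sections, and we claim no
priority for individual examples. Our contribution is the proof.

The idea is to describe a partial embedding by finitely many pairs $(f,a)$,
where $f$ is a strictly positive function whose first moments are
\emph{integers} and $a$ is the class of a full projection. If $a=2b+3c$,
then $(f,a)$ can be traded for $(2f,b)$ and $(3f,c)$. This makes the
functions as large as we like, whereas the correction that rounds the next
moment to an integer stays bounded. Nothing has to be approximated in the
target, so we can work directly with projections over $A$. The algebra
$P$, its $K$-theory, the moment bodies, the selection, and the argument
about order units are all avoided.

From \cite{ER} we keep the plan of fixing one moment at a time, and the
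use of \cite{PR}, including the regrouping that makes the pieces full.
Section~\ref{sec:initial} collects these known preliminaries. The
induction and the embedding of the GICAR-algebra are in
Section~\ref{sec:GICAR}. Section~\ref{sec:simple} treats the simple
examples, and shows that the method reaches every initial AF-algebra.
Question~\ref{q2} is treated in Section~\ref{sec:moments}. To show that no
difficulty has been moved into the theorem of Perera and R\o rdam, we
prove the case we use in Section~\ref{sec:division}.

\section{Initial objects and full projections} \label{sec:initial}

\begin{definition}[\cite{ER}]
A unital \Cs{} $B$ is an \emph{initial object} if every non-zero unital
\Cs{} of real rank zero without non-zero finite-dimensional
representations contains a unital copy of $B$.
\end{definition}

\noindent For a unital \Cs{} $A$, let $V(A)$ be the monoid of Murray-von
Neumann classes of projections in matrix algebras over $A$. Write $x\le y$
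if $x+z=y$ for some $z$. A class $a$ is \emph{full} if $[1]\le Na$ for some
natural number $N$; these are the classes of the full projections. They
form a semigroup $S(A)$, which contains $[1]$, and does not contain $0$
when $A\neq0$.

The first lemma is standard; cf.\ \cite[Section~4]{PR}.

\begin{lemma} \label{lm:lift}
Let $B$ be a unital AF-algebra and $A$ a unital \Cs. If there is an
additive map $\varphi\colon V(B)\setminus\{0\}\to V(A)\setminus\{0\}$ with
$\varphi([1])=[1]$, then $B$ embeds unitally in $A$.
\end{lemma}

\begin{proof}
Let $(B_n)$ be an increasing sequence of finite-dimensional unital
subalgebras with dense union, and let $e^k_{ij}$ be matrix units for
$B_n$. Since $[1_A]=\sum_{k,i}\varphi([e^k_{ii}])$, the unit of $A$ is an
orthogonal sum of projections in these classes. Those with the same $k$
are equivalent, so they extend to matrix units. This gives a unital
embedding $\rho_n\colon B_n\to A$ with $[\rho_n(e)]=\varphi([e])$ for all
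non-zero projections $e\in B_n$.

Choose $v_k\in A$ with $v_k^*v_k=\rho_{n+1}(e^k_{11})$ and
$v_kv_k^*=\rho_n(e^k_{11})$. The unitary
$\sum_{k,i}\rho_n(e^k_{i1})v_k\rho_{n+1}(e^k_{1i})$ conjugates
$\rho_{n+1}|_{B_n}$ to $\rho_n$. So we can arrange, successively, that
$\rho_{n+1}$ extends $\rho_n$. These isometric maps then extend to $B$.
\end{proof}

\noindent Perera and R\o rdam \cite[Section~5]{PR} showed that a unital
\Cs{} of real rank zero with no non-zero representation of dimension less
than $n$ receives a unital \sh{} from some
$M_{n_1}\oplus\cdots\oplus M_{n_r}$ with all $n_j\ge n$. Applied to full
corners, with $n=7$, this gives the next lemma. A direct proof is in
Section~\ref{sec:division}.

\begin{lemma} \label{lm:PR}
Let $A$ be a unital \Cs{} of real rank zero with no non-zero
finite-dimensional representation. Every $a\in S(A)$ is a finite sum
$\sum_j n_jx_j$ with $x_j\in V(A)$ and integers $n_j\ge7$.
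\end{lemma}

\noindent Call an abelian semigroup $S$ \emph{weakly divisible} if each of
its elements has the form $2b+3c$ with $b,c\in S$.

\begin{corollary} \label{cor:div}
For $A$ as in Lemma~\ref{lm:PR}, the semigroup $S(A)$ is weakly divisible.
\end{corollary}

\begin{proof}
Let $a=\sum n_jx_j$ as in the lemma. Write $n_j=2\beta_j+3\gamma_j$ with
integers $\beta_j,\gamma_j\ge1$, and put $b=\sum\beta_jx_j$ and
$c=\sum\gamma_jx_j$. Then $a=2b+3c$. Both $b$ and $c$ are full, since each
has a multiple that dominates $a$.
\end{proof}

\noindent We shall not need to know that $P$ is an initial object
\cite[Proposition~2.3]{ER}, but this is now immediate. Starting from
$a_\emptyset=[1]$, choose full classes indexed by binary words with
$a_w=2a_{w0}+3a_{w1}$. These are the relations of the Bratteli diagram of
$P$, so Lemma~\ref{lm:lift} applies.

\section{Integer moments and the GICAR-algebra} \label{sec:GICAR}

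\noindent The goal of this section is \cite[Theorem~4.1]{ER}:

\begin{theorem} \label{thm:GICAR}
The GICAR-algebra is an initial object.
\end{theorem}

\noindent Let $X$ be a non-empty compact metrizable space, and let
$h_0=1,h_1,h_2,\dots$ be a finite or infinite sequence in $C(X,\R)$ that is
linearly independent over $\R$. Let $\Sigma$ be the semigroup of those
integer combinations of the $h_n$ that are non-negative and not
identically zero.

Fix a Borel probability measure $m$ on $X$ with full support. The Gram
matrix of $h_0,\dots,h_n$ in $L^2(m)$ is invertible, so their real span
contains a function $q_n$ with
\begin{equation} \label{eq:q}
\int h_kq_n\,dm=0\quad(k<n),\qquad \int h_nq_n\,dm=1.
\end{equation}
For Theorem~\ref{thm:GICAR} we need only $X=[0,1]$, $h_n=x^n$, and Lebesgue
measure. Then $q_n$ is a multiple of the $n$th shifted Legendre polynomial.

\begin{proposition} \label{prop:round}
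Let $S$ be a weakly divisible abelian semigroup and let $u\in S$. There is
an additive map $\varphi\colon\Sigma\to S$ with $\varphi(1)=u$.
\end{proposition}

\begin{proof}
Put $\Sigma_n=\Sigma\cap(\Z h_0+\cdots+\Z h_n)$. By an \emph{$n$-list} we
mean a finite non-empty family of pairs $(f_i,a_i)$, where $a_i\in S$, the
function $f_i\in C(X,\R)$ is strictly positive, and $\int h_kf_i\,dm\in\Z$
for $0\le k\le n$. An $n$-list defines an additive map
\[
\varphi_n\colon\Sigma_n\to S,\qquad
\varphi_n(p)=\sum_i\Big(\int pf_i\,dm\Big)\,a_i,
\]
because every coefficient is a strictly positive integer. The single pair
$(1,u)$ is a $0$-list, with $\varphi_0(1)=u$. It therefore suffices to turn
an $n$-list into an $(n+1)$-list whose map extends $\varphi_n$.

\emph{Splitting.} Write $a_i=2b_i+3c_i$ and replace each pair $(f_i,a_i)$
by the two pairs $(2f_i,b_i)$ and $(3f_i,c_i)$. The result is an $n$-list
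with the same map $\varphi_n$, and the least value taken by its functions
has doubled. After finitely many repetitions we have $f_i>|q_{n+1}|$ for
all $i$.

\emph{Rounding.} Choose $\theta_i\in[0,1)$ such that
$\int h_{n+1}f_i\,dm+\theta_i$ is an integer, and replace $f_i$ by
$f_i+\theta_iq_{n+1}$. The new function is strictly positive. By
\eqref{eq:q}, its integrals against $h_0,\dots,h_n$ are unchanged and its
integral against $h_{n+1}$ is an integer. This is the required
$(n+1)$-list.
\end{proof}

\noindent For example, on $[0,1]$ we have $q_1=12x-6$. Three rounds of
splitting turn the constant $1$ into constants equal to $8$, $12$, $18$ or
$27$. Only the last needs rounding. It becomes $24+6x$, whose moments of
order $0$ and $1$ are $27$ and $14$.

\begin{proof}[Proof of Theorem~\ref{thm:GICAR}]
The GICAR-algebra $B$ is the AF-algebra whose Bratteli diagram is Pascal's
triangle. Thus $V(B)$ is the abelian monoid with generators $e(n,k)$,
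$0\le k\le n$, and relations
\[
e(n,k)=e(n+1,k)+e(n+1,k+1),
\]
and $e(0,0)=[1]$. The polynomials $x^k(1-x)^{n-k}$ satisfy the same
relations (this is the familiar model of \cite[Appendix]{Ren}). With
$X=[0,1]$ and $h_n=x^n$, they define an additive map
$V(B)\setminus\{0\}\to\Sigma$ taking $[1]$ to $1$.

Let $A\ne0$ be as in Lemma~\ref{lm:PR}. Corollary~\ref{cor:div} and
Proposition~\ref{prop:round} give an additive map $\Sigma\to S(A)$ taking
$1$ to $[1]$. Apply Lemma~\ref{lm:lift} to the composition.
\end{proof}

\section{Simple initial objects, and a converse} \label{sec:simple}

\noindent Another choice of the $h_n$ gives
\cite[Corollary~3.5 and Proposition~3.6]{ER}. We use two published facts,
on which \cite{ER} also relies.

\begin{enumerate}
\item[(a)] Let $K$ be a metrizable Choquet simplex, and let $H\ni1$ be a
countable dense subgroup of the space $\Aff(K)$ of continuous real affine
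functions. There is a simple unital AF-algebra $D$ with trace simplex $K$
such that $V(D)\setminus\{0\}$ is the semigroup of strictly positive
functions in $H$, with $[1]=1$. See \cite{EHS} and \cite[Chapter~14]{Goo}.
\item[(b)] Every simple unital infinite-dimensional AF-algebra contains a
unital copy of $\cZ$ \cite{JS}.
\end{enumerate}

\begin{theorem} \label{thm:simple}
Every infinite-dimensional metrizable Choquet simplex $K$ is the trace
simplex of a simple unital infinite-dimensional AF-algebra that is an
initial object. The Jiang-Su algebra is an initial object too.
\end{theorem}

\begin{proof}
Let $U_1,U_2,\dots$ be a base of non-empty open sets for $\Aff(K)$.
Finite-dimensional subspaces of $\Aff(K)$ have empty interior. So we can
put $h_0=1$ and choose $h_n\in U_n$ outside the real span of
$h_0,\dots,h_{n-1}$. The group $H$ generated by the $h_n$ is dense. The
algebra $D$ given by (a) is infinite-dimensional, since $K$ is, and
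$V(D)\setminus\{0\}\subseteq\Sigma$, where $X=K$. It is an initial object
by Corollary~\ref{cor:div}, Proposition~\ref{prop:round} and
Lemma~\ref{lm:lift}. By (b), so is $\cZ$.
\end{proof}

\noindent Simple dimension groups of this kind were studied by Handelman
\cite[Sections~2 and~3]{Han}. An explicit one, to which the proof applies
equally, is his example $\Z[x]$ ordered by strict positivity on
$[\frac13,\frac23]$.

The embedding theorems are now proved. We add a converse, which gives one
answer to \cite[Problem~5.4]{ER}.

\begin{proposition} \label{prop:converse}
A unital AF-algebra $B$ is an initial object if and only if it has a
non-empty compact set $X$ of tracial states such that
\begin{enumerate}
\item[\rm(i)] no non-zero projection of $B$ vanishes on all of $X$, and
\item[\rm(ii)] the image of $K_0(B)$ in $C(X,\R)$ is generated by a finite
or infinite sequence $1,h_1,h_2,\dots$ that is linearly independent over
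$\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) and (ii) hold, evaluation on $X$ maps $V(B)\setminus\{0\}$ into
$\Sigma$, and we conclude as before.

Conversely, an initial object $B$ embeds unitally in $P$, which is an
AF-algebra without finite-dimensional representations. Let $Y$ be the
Cantor set of traces on $P$ that are products of extreme traces of the
factors, and let $X$ consist of their restrictions to $B$. Then (i) holds,
and we may regard $C(X,\R)$ as a subspace of $C(Y,\R)$.

The two extreme traces identify $K_0(M_2\oplus M_3)$ with
$\frac12\Z\oplus\frac13\Z$, which has the basis $(1,1)$,
$(\frac12,\frac13)$. Taking tensor products, we see that the image of
$K_0(P)$ in $C(Y,\R)$ is generated by an $\R$-independent sequence
$g_0=1,g_1,\dots$. Let $L$ be the image of $K_0(B)$. For each $n$ for which
it is possible, pick an element of $L\cap(\Z g_0+\cdots+\Z g_n)$ whose
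coefficient of $g_n$ is positive and least. The first element picked is
$1$. The elements picked generate $L$, by division with remainder, and they
are independent over $\R$ because they are in echelon form.
\end{proof}

\section{Hausdorff moments in a dense set} \label{sec:moments}

\noindent A \emph{moment sequence} is a sequence $t_n=\int x^n\,d\mu$,
$n\ge0$, where $\mu$ is a probability measure on $[0,1]$. It is
\emph{non-trivial} if $\mu$ is not supported in $\{0,1\}$. The following is
\cite[Theorem~4.6]{ER}.

\begin{theorem} \label{thm:moments}
Let $G\subseteq\R$ be a dense set containing $1$. The non-trivial moment
sequences with all terms in $G$ are pointwise dense among all moment
sequences. If $G$ is a group of infinite rank, the terms can moreover be
chosen independent over $\Q$.
\end{theorem}

\begin{proof}
The probability measures with a strictly positive continuous density form
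a convex set whose weak$^*$ closure contains the point masses, and hence
all probability measures. So it suffices to approximate the moments of
such a density $f$.

Let $0<\delta<\min f$, and take $q_n$ as in \eqref{eq:q} for $h_n=x^n$ and
Lebesgue measure. Put $t_0=1$, and choose real numbers
$\theta_1,\theta_2,\dots$ successively so that
\[
\|\theta_nq_n\|_\infty<2^{-n}\delta,\qquad
t_n:=\int_0^1x^n(f+\theta_1q_1+\cdots+\theta_nq_n)\,dx\in G.
\]
This is possible because $t_n-\theta_n$ does not depend on $\theta_n$, so
the first condition leaves $t_n$ free in an open interval $J_n$. The
continuous function $f+\sum_{n\ge1}\theta_nq_n$ is within $\delta$ of $f$.
It is therefore strictly positive, and its moments are within $\delta$ of
those of $f$. By \eqref{eq:q} these moments are $t_0,t_1,\dots$.

Suppose that $G$ is a group of infinite rank, and let
$W=G\cap(\Q t_0+\cdots+\Q t_{n-1})$. If $G\cap J_n\subseteq W$, then $W$ is
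not discrete, so it is dense in $\R$. Every coset of $W$ in $G$ then meets
$J_n$, which gives the contradiction $G=W$. Hence $t_n$ can be chosen
outside $W$.
\end{proof}

\noindent For a sequence $t$ in an abelian group, put
$(\Delta t)_n=t_n-t_{n+1}$.

\begin{corollary}
Let $G$ be a non-cyclic simple dimension group with order unit $u$. There
is a sequence $t$ in $G$ with $t_0=u$ and $(\Delta^kt)_n>0$ for all
$k,n\ge0$.
\end{corollary}

\begin{proof}
The monoid $G^+$ is weakly divisible \cite[Corollary~2.7]{OPR}. Using this
three times, we can write any element of $G^+$ as $\sum n_jx_j$ with
$x_j\in G^+$ and $n_j\ge8$. The proof of Corollary~\ref{cor:div} then shows
that $G^+\setminus\{0\}$ is weakly divisible. Take $\varphi$ from
Proposition~\ref{prop:round}, for $h_n=x^n$ on $[0,1]$, and put
$t_n=\varphi(x^n)$. By additivity,
$(\Delta^kt)_n=\varphi(x^n(1-x)^k)>0$.
\end{proof}

\noindent The group $\Z$ must be excluded, since it contains no strictly
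decreasing sequence of positive elements.

\section{Division of projections} \label{sec:division}

\noindent We finish with a direct proof of Lemma~\ref{lm:PR}, by standard
methods. Real rank zero passes to matrix algebras and corners. It implies
that projections span a dense subspace, and that hereditary subalgebras
have approximate units of projections \cite{BP}. It also implies that
$V(A)$ has \emph{refinement} (\cite{Zha}, \cite[Lemma~2.3]{AP}): if two
finite sums $\sum x_i$ and $\sum y_j$ are equal, there are $z_{ij}$ with
$x_i=\sum_jz_{ij}$ and $y_j=\sum_iz_{ij}$. In particular, an element below
$\sum y_j$ is a sum of elements below the respective $y_j$.

\begin{proof}[Proof of Lemma~\ref{lm:PR}]
We first find a full $x$ with $2x\le a$. If $a=[e]$ with $e\in M_k(A)$, then
each of $A$ and $eM_k(A)e$ is a full corner of a matrix algebra over the
other. Passing to $eM_k(A)e$ therefore changes neither $V(A)$ nor the
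hypotheses, so we may assume that $a=[1]$. Let $E=\{x:2x\le a\}$, and let
$I_x$ be the closed ideal of $A$ generated by a projection of class
$x\in E$.

The ideals $I_x$ are upward directed. Indeed, let $x,y\in E$ and write
$a=2x+r$. Refining $y+y\le2x+r$ gives
\[
y=s_1+r_1=s_2+r_2,\qquad s_1+s_2\le2x,\qquad r_1+r_2\le r.
\]
As $r_1\le s_2+r_2$, we have $r_1=s+w$ with $s\le s_2$ and $w\le r_2$. Then
$2w\le r$, so $z=x+w$ lies in $E$. Moreover $x\le z$ and
$y=s_1+s+w\le2z$, so $I_z$ contains $I_x$ and $I_y$.

Let $I$ be the closure of $\bigcup_{x\in E}I_x$. Let $p\in A$ be a
projection and let $v\in(1-p)Ap$. A projection in $\overline{v^*Av}$ lies
under $p$ and, by polar decomposition of $v$, is equivalent to one under
$1-p$. Its class is therefore in $E$. These projections contain an
approximate unit for $\overline{v^*Av}$, so $v\in I$. Thus every projection
of $A$ is central modulo $I$, and $A/I$ is commutative. Since $A$ has no
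characters, $I=A$. Hence some $I_x$ contains an invertible element, and
this $x$ is full.

Applying this three times gives a full $x$ with $8x\le a$. By fullness and
refinement,
\[
a=7x+d_1+\cdots+d_N\qquad\text{with all } d_l\le x.
\]
We absorb the $d_l$ one at a time, as in Wehrung's lemma
\cite[Lemma~1.9]{Weh}. Suppose that a partial sum has the form
$\sum n_jx_j$ with $n_j\ge7$ and $\sum x_j=x$, as $7x$ does. If $d\le x$,
write $x_j=y_j+z_j$ with $\sum y_j=d$. Then
\[
\sum n_jx_j+d=\sum(n_j+1)y_j+\sum n_jz_j
\]
has the same form. After $N$ steps we reach $a$.
\end{proof}

\end{document}
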